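# Matrices from Tachyons: The $c=1$ Model as an Exact Open String Action

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the tree-level open string field theory of $N$ unstable D-particles in 1+1-d string theory is the gauged $U(N)$ inverted oscillator. Once the massive levels are integrated out, a canonical transformation removes every string correction to the matrix model action. The transformation exists for all $N$ and to all orders in the fields. It holds off shell and involves no expansion in time derivatives. It follows that every real perturbative rolling solution is a sum of $N$ rolling eigenvalues, whose closed string radiation is a single trace of the canonical matrix. The same model arises on the D-particles of type 0B theory, and as an exact classical truncation of the theory of unstable IIB D-particles.

## 1. Introduction

McGreevy and Verlinde proposed that the $c=1$ matrix model is the world-line theory of $N$ unstable D-particles, with the open string tachyon as the matrix [1]. Their main evidence was a match between the radiation from a rolling tachyon and that from a rolling eigenvalue. The match was made precise in [2,3], where the particles were identified with ZZ branes [4]. The world-line action was not derived in [1]. It was modelled by a Born–Infeld lagrangian, which becomes the inverted oscillator only in a scaling limit.

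The actual world-line theory is cubic open string field theory [5]. It has infinitely many fields, and its effective tachyon action has non-local vertices of every order. The matrix model has no interaction except its gauge coupling. If the proposal is exact, all the other vertices must be removable.

Several results point this way. Sen compared the classical solutions on one brane with those of the inverted oscillator and argued that the two systems are equivalent. He also noted that the duality requires an equivalence for any number of branes [6]. Cho, Mazel and Yin constructed the symplectic form of the cubic theory on one ZZ brane and recovered Sen's energy [7]; see also [8].

The closest earlier work is that of Takayanagi and Terashima [9]. They argued that boundary string field theory on the D-particles is equivalent to the matrix model. Their argument was that the tachyon S-matrix is trivial, and they constructed the field redefinition through cubic order. They left the relation to the cubic theory open. For the $(2,1)$ minimal string, Gaiotto and Rastelli obtained the Kontsevich model from the cubic theory [10].

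In this paper we establish the equivalence for the cubic theory, for arbitrary $N$ and to all orders. We work with the Batalin–Vilkovisky (BV) action, so the result includes the gauge field, the gauge transformations and the Gauss law. The final action is

$$
S_0=\frac1{g_o^2}\int dt\;{\rm Tr}\Big(P\,D_tX-\tfrac12P^2+\tfrac12X^2\Big),\qquad D_t=\partial_t+[A,\,\cdot\,],
\tag{1}
$$

with its minimal BV completion. Here $X$ is the tachyon, up to terms of higher order in the fields.

The argument has two parts. First, gauge invariance reduces all non-abelian corrections of a given order to at most one number, which can be read off from a single brane. Second, this number vanishes because of the $SU(2)$ symmetry that underlies the rolling tachyon [11]. The first part adapts familiar methods of local BRST cohomology [12] and cyclic homology [13]. It is close in spirit to the normal form theorem for two-dimensional Calabi–Yau algebras [14].

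Our statements are classical, and the transformation is a formal power series in the fields. We take as given the usual tree-level Feynman rules of string field theory. Section 2 lists the properties of them that we use.

## 2. Open Strings on D-Particles in 1+1 Dimensions

The open string states on a ZZ brane are built from the time coordinate $X^0$, the $bc$ ghosts and the vacuum module of a $c=25$ Virasoro algebra [2,4]. We set $\alpha'=1$. On the boundary $X^0(x)X^0(y)\sim2\log|x-y|$, so $e^{pX^0}$ has weight $p^2$. Real $p$ describes rolling in real time, or equivalently oscillation in Euclidean time. The BV action on $N$ branes is

$$
S=-\frac1{g_o^2}\,{\rm Tr}\Big(\tfrac12\langle\Psi,Q\Psi\rangle+\tfrac13\langle\Psi,\Psi*\Psi\rangle\Big),
\tag{2}
$$

where $\Psi$ contains states of all ghost numbers.

The operator $Q$ preserves the oscillator level $\ell$, and $L_0=p^2+\ell-1$. The Liouville vacuum module has no state at level one. The states with $\ell\le1$ are therefore $e^{pX^0}$ times the following operators, shown with their matrix-valued coefficients.

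| Ghost number of the state | $\ell=0$ | $\ell=1$ |
|---|---|---|
| 0 | | $\chi:\ 1$ |
| 1 | $T:\ c$ | $A:\ c\,\partial X^0,\qquad B:\ \partial c$ |
| 2 | $T^*:\ c\,\partial c$ | $A^*:\ c\,\partial c\,\partial X^0,\qquad B^*:\ c\,\partial^2c$ |
| 3 | | $\chi^*:\ c\,\partial c\,\partial^2c$ |

Here $\chi$ is the $U(N)$ ghost, and stars denote antifields.

A gauge field in one dimension has no field strength, and the free action of $A$ and $B$ is a non-zero multiple of $(B-\dot A)^2$. After the shift $B\to B+\dot A$, the field $B$ is auxiliary, with a constant propagator. The rest of the free action is $g_o^{-2}\int{\rm Tr}\,\tfrac12(\dot T^2+T^2)$, together with the term ${\rm Tr}\,A^*\dot\chi$.

We use two standard facts about tree-level effective actions [15,16].

(I) Integrating out a BRST-trivial sector by tree diagrams gives a single-trace solution of the classical master equation $(S,S)=0$. Its perturbative solutions modulo gauge transformations are those of the original theory.

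(II) Integrating out everything except the BRST cohomology gives the *minimal model*. It is unique up to a canonical transformation tangent to the identity. In particular it does not depend on the propagator, on the order of integration, or on earlier canonical transformations tangent to the identity.

Let $S_{\rm eff}$ be the result of integrating out $B$, and all levels $\ell\ge2$ with propagator $b_0/L_0$. Its terms of degree $m$ have the form

$$
F=\int\prod_{i=1}^m dp_i\;\delta\Big(\sum_ip_i\Big)\,K_{a_1\dots a_m}(p)\;{\rm Tr}\,\phi^{a_1}(p_1)\cdots\phi^{a_m}(p_m).
\tag{3}
$$

We regard (3) as a cyclic word with a kernel, so that nothing depends on $N$. We call $F$ *regular* if its kernel is holomorphic on the convex tube

$$
\mathcal D_m=\Big\{\textstyle\sum_ip_i=0,\quad|{\rm Im}\,p_I|<1\ \text{ for all cyclically consecutive }I\Big\},\qquad p_I=\sum_{i\in I}p_i .
\tag{4}
$$

This tube contains all Euclidean frequencies. A regular kernel can thus be applied to any finite sum of functions $t^je^{pt}$ with $p$ real, and hence to each order of a rolling solution.

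The action $S_{\rm eff}$ is regular. Each massive propagator in a planar tree carries some frequency $p_I$, and ${\rm Re}\,L_0\ge1-({\rm Im}\,p_I)^2>0$ on $\mathcal D_m$. So its Schwinger integral converges there.

The antibracket of two regular functionals is also regular. The bracket glues two words along one leg. Any consecutive set of legs in either word, or its complement, remains consecutive in the glued word.

## 3. The Gauged Matrix Model and its Ghosts

To compare $S_{\rm eff}$ with (1), we add a decoupled auxiliary matrix $P'$ with action $-\frac1{2g_o^2}\int{\rm Tr}\,P'^2$, and its antifield. We then define

$$
P=P'+\dot T,\qquad X_\pm=\tfrac12(T\pm P)=e^{\pm t}x_\pm .
\tag{5}
$$

This linear change of variables is canonical if the antifields transform dually. In particular

$$
T^*=\tfrac12(1-\partial_t)X_+^*+\tfrac12(1+\partial_t)X_-^* .
\tag{6}
$$

The free part of $S_{\rm eff}$ is now exactly the free part of (1). With $X=X_++X_-$, the action (1) reads

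$$
S_0=-\frac2{g_o^2}\int dt\;{\rm Tr}\;x_-D_tx_+ .
\tag{7}
$$

From here on $S_0$ includes its antifield terms.

It is convenient to arrange the eight fields and antifields in four pairs. The first members are

$$
y=\chi,\ x_+,\ x_-,\ \pi,\qquad\pi\propto A^* .
$$

They have ghost numbers $1,0,0,-1$, and we assign them charges $0,+1,-1,0$. Their partners are written $\rho y$:

$$
\rho\chi=A,\qquad\rho x_\pm\propto x_\mp^*,\qquad\rho\pi\propto\chi^* .
$$

We extend $\rho$ to an odd derivation with $\rho^2=0$. It preserves charge and lowers ghost number by one. With suitably normalized antifields, the BRST operator $s=(S_0,\,\cdot\,)$ is

$$
s\chi=-\chi^2,\qquad sx_\pm=-[\chi,x_\pm],\qquad s\pi=-[x_+,x_-]-\chi\pi-\pi\chi,\qquad s\rho y=\partial_ty-\rho sy .
\tag{8}
$$

The third formula contains the Gauss law. The last contains $sA=D_t\chi$, the equations of motion $D_tx_\pm=0$, and the Noether identity.

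We split $s=s_0+s_1$, where $s_0$ preserves the degree of a word and $s_1$ raises it by one. Then

$$
s_0y=0,\qquad s_0\rho y=\partial_ty,\qquad\{s_0,\rho\}=\partial_t,\qquad\{s_1,\rho\}=0 .
\tag{9}
$$

For a letter of charge $q_i$ and frequency $p_i$, the derivative in (9) acts as the detuning $k_i=p_i-q_i$.

The *resonant value* $[F]$ of a functional is obtained by discarding all words of non-zero total charge and setting every $k_i=0$. It is a cyclic polynomial without derivatives, which we also regard as a functional with constant kernel. Since $s_1$ preserves charge and contains no derivatives, $[s_1F]=s_1[F]$.

We need one more quantity. Restrict all frequencies to integers, which places the theory on the Euclidean circle of self-dual radius. This restriction respects the antibracket. The free cohomology then consists of the eight modes with $k=0$. Form the minimal model, take $N=1$, and set ghosts and antifields to zero. What remains is the *abelian potential* $W(A,x_+,x_-)$.

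A canonical transformation of the minimal model preserves ghost number, so it acts on $W$ by a change of the three variables. By (II), the lowest non-vanishing term of $W$ is therefore unchanged by canonical transformations tangent to the identity.

**Theorem.** *Let $S$ be a regular single-trace solution of the classical master equation for these eight fields. Suppose that*

*(a) $S$ and $S_0$ agree through quadratic order;*

*(b) their cubic terms containing $\chi$ have the same resonant value;*

*(c) the abelian potential of $S$ is invariant under an $sl_2$ for which $(A,x_+,x_-)$ is a triplet.*

*Then a canonical transformation takes $S$ to $S_0$. Its generators are regular single-trace functionals of degree at least three. They are independent of $N$ and invariant under time translations. They can be chosen to respect hermiticity and time reflection whenever $S$ does.*

The string action satisfies these conditions. We have already checked (a).

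For (b), note that the cubic part of $S_{\rm eff}$ is Witten's vertex restricted to the light fields. At resonance, (5) and (6) give $T=X_++X_-$ and $T^*=X_+^*+X_-^*$. The states that enter are

$$
1,\qquad cJ^a,\qquad c\,\partial c\,J^a,\qquad c\,\partial c\,\partial^2c,\qquad\text{with}\quad J^\pm=e^{\pm X^0},\quad J^3=\tfrac12\partial X^0 .
\tag{10}
$$

All are primaries of weight zero, so the vertex is their disk correlator. The ghost $\chi$ multiplies the identity operator, and a correlator containing the identity is the BPZ product of the other two states. These terms therefore generate $s_1\chi=-\chi^2$, and the term $-[\chi,\phi]$ in $s_1\phi$ for every other field. This agrees with (8).

For (c), recall that at integer frequencies the $J^a$ generate the level one $sl_2$ current algebra [11]. Their zero modes commute with the Virasoro generators and the ghosts, and they preserve all disk correlators.

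By (II), we may compute the minimal model directly from (2). We use $b_0/L_0$ on all states with $L_0\ne0$, and the constant propagator for the zero-frequency mode of $B$, which is a singlet. The only negative eigenvalue of $L_0$ belongs to the zero-frequency tachyon, and it is inverted algebraically. Vertices and propagators are then $sl_2$ invariant, and the external states $cJ^a$ form a triplet. Hence $W$ is invariant.

## 4. Removing the String Corrections

The proof rests on two lemmas, which are derived in the Appendix. Let $\mathcal C$ be the space of neutral cyclic polynomials in the four undifferentiated letters $\chi,x_\pm,\pi$. It is preserved by $s_1$.

**Lemma 1.** *Let $F$ be regular, of degree $m\ge2$, with $s_0F=0$. Then $[F]=f+\rho g$ for unique $f,g\in\mathcal C$, and every such expression is $s_0$-closed. Moreover, $F=s_0G$ for some regular $G$ if and only if $[F]=0$.*

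**Lemma 2.** *Let $f,g\in\mathcal C$ be $s_1$-closed and of degree $m\ge2$, with ghost numbers $0$ and $1$ respectively. Then*

$$
f=s_1f'+h\,{\rm Tr}\,(x_+x_-)^{m/2},\qquad g=s_1g',
\tag{11}
$$

*where $f',g'\in\mathcal C$ have degree $m-1$ and $h$ is a number. The last term in $f$ is absent for odd $m$.*

The first lemma says that off-resonant vertices can always be removed. The second says that the Gauss law makes the ordering of the matrices irrelevant in those that remain.

We proceed by induction on the degree. Suppose that earlier transformations have brought the action to the form

$$
S=S_0+\Delta_m+\Delta_{m+1}+\dots,
\tag{12}
$$

where $\Delta_j$ has degree $j$. By (a) this holds initially with $m=3$. The master equation is $s\Delta+\frac12(\Delta,\Delta)=0$, and its lowest component is $s_0\Delta_m=0$. A generator $G$ of ghost number $-1$ changes the action by $-(S,G)$ plus higher brackets.

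**Cubic order.** By Lemma 1, $[\Delta_3]=f+\rho g$, where $f$ has ghost number $0$ and $g$ has ghost number $1$. A cubic word of ghost number zero in $\chi,x_\pm,\pi$ contains an odd number of $x$'s and cannot be neutral. So $f=0$. The general form of $g$ is

$$
g=a_1{\rm Tr}\,\chi x_+x_-+a_2{\rm Tr}\,\chi x_-x_++a_3{\rm Tr}\,\chi^2\pi .
$$

Up to signs, the $a_i$ are the coefficients in $\rho g$ of the three independent words

$$
{\rm Tr}\,\chi(\rho x_+)x_-,\qquad{\rm Tr}\,\chi(\rho x_-)x_+,\qquad{\rm Tr}\,\chi^2\rho\pi .
$$

Each contains $\chi$, so all three coefficients vanish by (b). Lemma 1 then gives $\Delta_3=s_0G_3$, and the transformation generated by $G_3$ removes $\Delta_3$.

**Higher orders.** For $m\ge4$, the bracket $(\Delta,\Delta)$ starts at degree $2m-2>m+1$. The next component of the master equation is therefore

$$
s_1\Delta_m+s_0\Delta_{m+1}=0 .
\tag{13}
$$

Write $[\Delta_m]=f+\rho g$. The resonant value of (13) is $s_1f-\rho\,s_1g=0$, so both $f$ and $g$ are $s_1$-closed. Take $f'$ and $g'$ from Lemma 2 and define

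$$
G_{m-1}=\int dt\,(f'-\rho g') .
$$

Then $s_0G_{m-1}=0$, and $s_1G_{m-1}$ reproduces $[\Delta_m]$ except for the term proportional to $h$. A second use of Lemma 1 gives a regular $G_m$ such that

$$
\Delta_m=s_0G_m+s_1G_{m-1}+h\int dt\;{\rm Tr}\,(x_+x_-)^{m/2}.
\tag{14}
$$

Now apply the transformation generated by $G_{m-1}+G_m$. Nothing changes below degree $m$, because $s_0G_{m-1}=0$. At degree $m$ it subtracts the first two terms of (14). Brackets with $\Delta$, and repeated brackets, have degree at least $2m-3>m$. We are left with

$$
S=S_0+h\int dt\;{\rm Tr}\,(x_+x_-)^{m/2}+(\text{degree}>m).
\tag{15}
$$

**The last coefficient.** For $N=1$ the cubic vertices of $S_0$ vanish, since they are all commutators. The abelian potential of (15) is thus

$$
W=h\,(x_+x_-)^{m/2}+(\text{degree}>m).
\tag{16}
$$

If $h\neq0$, this is the lowest non-vanishing term of $W$. It must then equal the lowest term of the original potential, which is $sl_2$ invariant by (c). But an invariant polynomial of a triplet is a polynomial in its quadratic form, here $A^2+x_+x_-$. It cannot be non-constant and independent of $A$. Hence $h=0$, and (12) holds with $m$ replaced by $m+1$.

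The generators used at step $m$ have degree at least $m-1$. Each order of the total transformation therefore receives finitely many contributions.

Finally, once $h=0$, the equations for the generators are linear. We can average their solutions over hermitian conjugation and time reflection, which preserve $S$ and $S_0$. This completes the proof. ∎

A non-zero $h$ would make the rolling frequency depend on the amplitude. The proof shows that this frequency shift is the only way in which the theory on $N$ branes could have differed from the matrix model.

## 5. Closed-String Radiation from $N$ Rolling Eigenvalues

By a perturbative solution we mean a formal series in an amplitude $\epsilon$, starting at first order, whose coefficients are finite sums of $t^je^{pt}$ with $p$ real. By (I) and the theorem, such solutions of (2) correspond to solutions of (1), modulo gauge transformations.

This class of functions is closed under integration, so we can set $A=0$. The general real solution is then

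$$
X_\pm(t)=e^{\pm t}x_\pm,\qquad[x_+,x_-]=0,
\tag{17}
$$

where $x_\pm$ are constant hermitian matrices, defined up to conjugation.

Commuting hermitian power series can be diagonalized together by a unitary power series. To see this, suppose one of them is not a multiple of the identity. Subtract its trace part and divide by the leading power of $\epsilon$. Ordinary perturbation theory then splits it into blocks according to the distinct eigenvalues of its leading term. The other matrix preserves these blocks, and we continue by induction on $N$.

Our transformation is single-trace and independent of $N$, so it maps direct sums to direct sums. We conclude that **every real perturbative solution of string field theory on $N$ ZZ branes is gauge equivalent to a direct sum of $N$ single-brane solutions.** The energy is

$$
E=NM-\frac2{g_o^2}\,{\rm Tr}\,x_+x_-,
\tag{18}
$$

where $M=1/(2\pi^2g_o^2)$ is the mass of one brane.

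To compute the radiation we use two known properties of the single-brane solution with boundary interaction $\lambda\cosh(X^0-u)$. The first is that its boundary state couples to the closed string tachyon through the function [17]

$$
\sigma(t)=\frac1{1+e^{t-u}\sin\pi\lambda}+\frac1{1+e^{u-t}\sin\pi\lambda}-1 .
\tag{19}
$$

The second is that its energy is $M\cos^2\pi\lambda$. This was found from the boundary state in [17], and identified with the Hamiltonian of the string field theory in [7,8].

Comparison with (18) gives $x_+x_-=\sin^2(\pi\lambda)/4\pi^2$. The solution is symmetric under reflection about $t=u$, and our transformation respects this symmetry. Therefore

$$
x_\pm=e^{\mp u}\,\frac{\sin\pi\lambda}{2\pi}.
\tag{20}
$$

At small $\lambda$ this correctly reduces to $T=\lambda\cosh(t-u)$. Summing (19) over the eigenvalues, we obtain the source produced by $N$ branes:

$$
\sigma(t)=\mathrm{Tr}\left[\frac1{1+2\pi X_+(t)}+\frac1{1+2\pi X_-(t)}-1\right].
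\tag{21}
$$

We have derived this for positive $x_\pm$. Other signs follow by continuation of the power series.

With the contour prescription of [2,18], the outgoing radiation is given by the Fourier transform of the first term. For $x_+>0$ this is

$$
-\frac{i\pi}{\sinh\pi\omega}\;{\rm Tr}\,(2\pi x_+)^{-i\omega}.
$$

The ZZ one-point function supplies a factor $\sinh\pi\omega$ and the leg phase $e^{-i\delta(\omega)}$ [2,4]. The emission amplitude is thus

$$
\mathcal A(\omega)\;\propto\;e^{-i\delta(\omega)}\;{\rm Tr}\,(2\pi x_+)^{-i\omega}.
\tag{22}
$$

In the matrix model, an outgoing eigenvalue $z_i\simeq x_{+,i}\,e^t$ sits at the fixed value $\log x_{+,i}$ of the coordinate $\log z-t$. The Fourier transform of the eigenvalue density in this coordinate is ${\rm Tr}\,x_+^{-i\omega}$, in agreement with (22).

For $N=1$, equation (22) is the amplitude of [2]. The theorem adds two things. The matrix in (22) is the canonical variable of the exact tree-level action, and no assumption that the string field is diagonal is needed.

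## 6. The $c=1$ Matrix Model from 0B and IIB String Theory

The type 0B string in two dimensions has been proposed to have the same matrix description [19]. The open strings on its D-particles are built from $X^0$, its partner $\psi^0$, the ghosts, and the vacuum module of a super-Virasoro algebra with $c=27/2$. Both GSO sectors are present.

We use the cyclic $A_\infty$ form of the Neveu–Schwarz string field theory [20], with the internal Chan–Paton matrices of [21] for the GSO-odd sector. Facts (I) and (II) apply to this theory as well. Setting $\alpha'=1/2$, we have

$$
L_0=\tfrac12(p^2-1)+\ell,\qquad\ell=0,\tfrac12,1,\dots
\tag{23}
$$

For $\ell\ge1$ we have ${\rm Re}\,L_0>0$ on the tubes (4). Integrating out these levels again gives a regular action, and it remains to check the three conditions.

(a) Level zero contains $T$ and $T^*$. The internal vacuum module has no state at level $\frac12$. The states at this level are therefore made with $\psi^0_{-1/2}$, $\beta_{-1/2}$ or $\gamma_{-1/2}$, with or without $c_0$. They are the six fields $\chi,A,B$ and their antifields, with the same free action as in section 2.

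(b) The cubic vertex of [20] is the star product with one picture-changing insertion. The resonant states are BRST closed, so the position of this insertion does not matter. Acting on the state that multiplies $\chi$, it gives the identity operator in cohomology. Hence $\chi$ again acts by commutators.

(c) On the circle, the resonant tachyon modes have odd $p$ and are GSO-odd. The resonant gauge mode has even $p$ and is GSO-even. Tree diagrams with these external states involve only the sector in which the GSO parity is $(-1)^p$.

In this sector, $\psi^0$ and the two weight-$\frac12$ operators $e^{\pm X^0}\otimes\sigma_1$ form a triplet of free fermions. The supercurrent of the time direction is proportional to their product, which is a singlet [22]. The resulting $sl_2$ therefore commutes with $Q$, $b_0$ and the ghost insertions in all the vertices. So $W$ is invariant.

The theorem now applies. **The tree-level theory on $N$ D-particles of type 0B string theory is also equivalent to (1).**

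There is a further consequence for critical strings. Consider $N$ coincident D-particles in flat space. Decompose the boundary states of the spatial CFT into the vacuum module and its orthogonal complement. Any disk correlator with exactly one insertion from the complement vanishes. Setting the complement to zero, along with any Ramond fields, is therefore a consistent truncation. This is Sen's universality argument [23].

The truncated theory is exactly the one we have studied, with $c=25$ for the bosonic string and $c=27/2$ for unstable D-particles in IIB theory. Thus **the $c=1$ matrix model is an exact classical truncation of the world-line theory of $N$ unstable IIB D-particles.** In [1] it was proposed to arise from these particles in a limit of very high density. The truncation requires no limit, but it does not show that the position modes decouple in the quantum theory.

## 7. Conclusions

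At tree level, and to all orders in the fields, the world-line theory of $N$ unstable D-particles in two dimensions is the gauged $c=1$ matrix model. We close with four comments.

(i) The theorem explains why the Born–Infeld model of [1] works. For the potential $1/\cosh(T/2)$, the variable $\sinh(T/2)$ obeys a linear equation of motion [18,24]. The rolling frequency is then independent of the amplitude, and $W=0$. After rescaling time and the fields, every gauge-invariant single-trace ordering of that action satisfies the theorem. All such orderings are equivalent to (1), and to the string field theory, without any scaling limit.

(ii) On the Euclidean circle of self-dual radius, the constant modes of (7) do not source the other modes. The minimal model of the string field theory is therefore purely cubic in suitable variables:

$$
S_{\rm min}\;\propto\;{\rm Tr}\,A\,[x_+,x_-]
$$

plus its ghost terms. Every quartic and higher term in the non-abelian potential for the three marginal operators $J^a$ can be removed.

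(iii) The quantities ${\rm Tr}\,x_+^ax_-^b$ are gauge invariant and conserved in (1). Pulling them back gives, to all orders, the $w_\infty$ charges of the non-abelian string field theory.

(iv) We have not shown that the series defining the transformation converges. The theorem therefore does not classify solutions at finite distance from the brane, such as the tachyon vacuum. It also says nothing about real frequencies outside the tubes (4), where the Siegel gauge propagators have poles. Most importantly, it does not include loops. Open string loops contain closed strings, and the Fermi sea must enter there. A quantum version of the result remains open.

## Appendix

**Proof of Lemma 1.** The operator $s_0$ preserves the total charge $q$ of a word, so we treat each charge separately.

Suppose first that $q\ne0$. Since $\sum_ip_i=0$, we have $\sum_ik_i=-q$. By (9), $\{s_0,\rho\}=-q$ on such words. A closed $F$ is then exact, with $F=-s_0\rho F/q$.

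Now let $q=0$, and ignore the cyclic identification for the moment. Each letter is either $y$ or $\rho y$. Record the second possibility at position $i$ by an anticommuting variable $\xi_i$. A kernel becomes a function $K(k,\xi)$ on $\sum_ik_i=0$, with values in the words of length $m$ in the four letters $y$. In this notation

$$
s_0=\sum_{i=1}^mk_i\frac\partial{\partial\xi_i},\qquad\rho=\bar\xi\equiv\sum_{i=1}^m\xi_i .
$$

Use $k_a$ and $\zeta_a=\xi_a$ for $a<m$, together with $\bar\xi$, as coordinates. Then

$$
s_0=\sum_{a<m}k_a\frac\partial{\partial\zeta_a}.
\tag{A.1}
$$

If $s_0K=0$, the terms linear in $k$ show that $K|_{k=0}$ is independent of the $\zeta_a$. It therefore equals $f+\bar\xi g$, with unique $f$ and $g$. Any kernel of this form is closed, and any exact kernel vanishes at $k=0$.

For the converse, let $d=\sum_a\zeta_a\,\partial/\partial k_a$. The anticommutator $\{s_0,d\}$ is the Euler operator that counts powers of $k$ and $\zeta$. For closed $K$ it follows that

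$$
K-K|_{k=0}=s_0\int_0^1\frac{d\tau}\tau\,(dK)(\tau k,\tau\zeta,\bar\xi).
\tag{A.2}
$$

The integral converges at $\tau=0$, because $dK$ contains a factor of $\zeta$. It is holomorphic on $\mathcal D_m$, because this domain is convex and contains the point $k=0$.

Cyclic rotations commute with $s_0$ and fix $\bar\xi$. Averaging over them gives the same statements for cyclic words. ∎

**Proof of Lemma 2.** We work with cyclic words of any charge. All the maps below preserve charge, so we can restrict to $\mathcal C$ at the end. Write $s_1=\gamma+\delta$, where

$$
\gamma\chi=-\chi^2,\qquad\gamma z=-\chi z+(-1)^{|z|}z\chi\quad(z=x_\pm,\pi),\qquad\delta\pi=-[x_+,x_-],
$$

and $\delta$ annihilates the other letters.

Let $r$ be the number of letters other than $\chi$. The operator $\gamma$ preserves $r$, and $\delta$ raises it by one. Both preserve the number of $x$'s plus twice the number of $\pi$'s. At a fixed value of this number, $r$ takes finitely many values.

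The words with $r=0$ are ${\rm Tr}\,\chi^j$, and they form a separate complex. Their ghost number equals their degree, so they do not occur at ghost number $0$ or $1$ when $m\ge2$.

For $r\ge1$, rotate a word to the form

$$
{\rm Tr}\;z_1\chi^{j_1}z_2\chi^{j_2}\cdots z_r\chi^{j_r}.
$$

Consider the gap $\chi^j$ between two neighbouring letters $z$ and $z'$. Under $\gamma$ it receives three contributions proportional to $\chi^{j+1}$, coming from $z$, from $\chi^j$ and from $z'$. Apart from the overall Koszul sign, their sum is

$$
1-\tfrac12\big(1-(-1)^j\big)-(-1)^j=
\begin{cases}
0,&j\text{ even},\\
1,&j\text{ odd}.
\end{cases}
\tag{A.3}
$$

The graded cyclicity of the trace gives the same result for the last gap.

Each gap is therefore a complex in which $\chi\mapsto\chi^2$, $\chi^3\mapsto\chi^4$, and so on. Its only cohomology is the empty gap. Taking the tensor product over the gaps and averaging over rotations, we find that the $\gamma$-cohomology consists of the cyclic words without $\chi$.

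These words are annihilated by $\gamma$ and form a subcomplex with differential $\delta$. Since the filtration by $r$ is finite, this subcomplex has the same cohomology as the full complex with $r\ge1$.

A word without $\chi$ has non-positive ghost number. Hence every closed $g$ of ghost number one and degree $m\geq2$ is exact.

At ghost number zero, every closed $f$ is cohomologous to a cyclic polynomial in $x_+$ and $x_-$. For any word $w$ in these two letters,

$$
s_1{\rm Tr}\,(\pi w)=-{\rm Tr}\,\big([x_+,x_-]\,w\big).
$$

We may thus exchange neighbouring letters at the cost of an exact term. Every neutral word of degree $m$ then reduces to ${\rm Tr}\,(x_+x_-)^{m/2}$, and there is no such word for odd $m$. This proves (11). ∎
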